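\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sO}{\mathscr O}
\newcommand{\cN}{\mathcal N}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Nielsen Zeta Functions in the Solvable Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Nielsen numbers of the iterates of any self-map of an infra-solvmanifold are, up to a fixed sign, Lefschetz numbers with coefficients in an orientation line bundle. This settles the rationality problem for Nielsen zeta functions on solvmanifolds. Both results extend to all compact aspherical polyhedra with virtually solvable fundamental group.
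\end{abstract}

\section{Background}

This note applies the orientation twist of Borns-Weil and Shen \cite{bws} to a problem in fixed point theory. Let $f$ be a continuous self-map of a compact connected polyhedron $X$. The Nielsen number $N(f)$ is a homotopy invariant lower bound for the number of fixed points of $f$. The \emph{Nielsen zeta function} \cite{pf,fel} is
$$N_f(z)=\exp\left(\sum_{n\ge1}\frac{N(f^n)}{n}z^n\right).$$
Its analogue for the Lefschetz numbers $L(f^n)$ is always rational. The function $N_f$ need not be, since radicals already appear for periodic maps \cite{fel}.

On nilmanifolds $N(f)=|L(f)|$ by Anosov's theorem \cite{anosov}, and rationality follows \cite{fel}. Keppelmann and McCord \cite{km} extended Anosov's relation to a class of solvmanifolds, called $\mathcal{NR}$, but the relation fails on the Klein bottle. Rationality was proved for infra-nilmanifolds by Dekimpe and Dugardein \cite{dd}, and for infra-solvmanifolds of type (R) by Fel'shtyn and Lee \cite{fl}. Dekimpe and Van den Bussche gave an averaging formula for $N(f)$ on all infra-solvmanifolds \cite{dv1}. In \cite{dv2} they proved rationality for solvmanifolds which have dimension at most five, are $\mathcal{NR}$, or have fundamental group $\Z^n\rtimes\Z$. The case of a general solvmanifold was left open there.

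Compact solvmanifolds and infra-solvmanifolds are aspherical and have virtually polycyclic fundamental group. They are therefore covered by our first result.

\begin{thm}\label{main}
Let $X$ be a compact connected aspherical polyhedron with virtually solvable fundamental group. For every continuous map $f:X\to X$, the function $N_f(z)$ is rational.
\end{thm}

This comes from a twisted form of Anosov's relation, which holds with no restriction on the space or the map within this class.

\begin{thm}\label{twisted}
For $X$ and $f$ as in Theorem \ref{main}, there are a flat real line bundle $\sO$ on $X$ with holonomy in $\{\pm1\}$, a lift of $f$ to $\sO$, and an integer $u\ge0$ such that
$$N(f^n)=(-1)^uL(f^n;\sO)\qquad\text{for all }n\ge1.$$
Consequently
\begin{equation}\label{eqzeta}
N_f(z)=\prod_{j\ge0}\det\left(I-zf^*|_{H^j(X;\sO)}\right)^{(-1)^{j+1+u}}.
\end{equation}
\end{thm}

The twisted Lefschetz numbers $L(f^n;\sO)$ are recalled in Definition \ref{twist}. On manifolds, formula \eqref{eqzeta} gives more precise information.

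\begin{cor}\label{fe}
Let $f$ be a self-map of a compact infra-solvmanifold $X$ of dimension $d\ge1$. Then $N_f$ has at most $2^d$ zeros and poles in $\C$, counted with multiplicity. If $X$ is orientable and $f$ has degree $q\ne0$, there is a constant $c\neq0$ with
$$N_f\left(\frac1{qz}\right)=c\,N_f(z)^{(-1)^d}.$$
\end{cor}

Functional equations of this type were obtained for type (R) in \cite{fl}.

\numberwithin{thm}{section}

\subsection{Fixed Point Classes}
We refer to \cite{jiang} for the facts in this subsection. Let $p:\widetilde X\to X$ be the universal cover and $\pi$ its deck group. Fix a lift $F$ of $f$, and define the endomorphism $\varphi$ of $\pi$ by $F(gx)=\varphi(g)F(x)$.

\begin{defn}
For $g\in\pi$ and $n\ge1$, the set $p(\Fix(gF^n))$ is a \emph{fixed point class} of $f^n$. It depends only on the class $[g]$ of $g$ under the relation $g\sim hg\varphi^n(h)^{-1}$. We denote its fixed point index by $i_n(g)$. The \emph{Nielsen number} $N(f^n)$ is the number of classes $[g]$ with $i_n(g)\ne0$.
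\end{defn}

The indices are invariants of homotopy type. If $X$ is aspherical, then $\pi$ is torsion-free and they depend only on $\pi$ and $\varphi$. Nielsen numbers are also \emph{commutative}: $N(b\circ a)=N(a\circ b)$ for maps $a:X\to Y$ and $b:Y\to X$ of compact connected polyhedra.

\subsection{Twisted Lefschetz Numbers}

\begin{defn}\label{twist}
A \emph{twist} for $f$ is a pair $(w,\sigma)$, where $w:\pi\to\{\pm1\}$ is a homomorphism with $w\circ\varphi=w$ and $\sigma\in\{\pm1\}$. It defines a flat line bundle $\sO=\widetilde X\times_\pi\R$ with holonomy $w$, and a lift $(x,v)\mapsto(F(x),\sigma v)$ of $f$ to $\sO$. We write $f^*$ for the induced map on $H^\bullet(X;\sO)$ and set
$$L(f^n;\sO)=\sum_j(-1)^j\tr\left((f^*)^n|_{H^j(X;\sO)}\right).$$
\end{defn}

The Lefschetz theorem with these coefficients reads
\begin{equation}\label{eqlef}
L(f^n;\sO)=\sum_{[g]}\sigma^nw(g)\,i_n(g).
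\end{equation}
To see this, we may assume that $\sigma=1$ and that $w$ is nontrivial. Let $f_+$ be the map induced by $F$ on the double cover $\ker w\backslash\widetilde X$. The cohomology of this cover is $H^\bullet(X;\R)\oplus H^\bullet(X;\sO)$, so $L(f_+^n)=L(f^n)+L(f^n;\sO)$. A point of the class $[g]$ has two preimages fixed by $f_+^n$ if $w(g)=1$, and none otherwise. Hence $L(f_+^n)=\sum_{[g]}(1+w(g))i_n(g)$, which gives \eqref{eqlef}.

The main step of the paper is to find a twist for which all nonzero terms of \eqref{eqlef} are equal.

\begin{prop}\label{key}
Suppose that $X$ is aspherical and $\pi$ is virtually polycyclic. There are a twist $(w,\sigma)$ and an integer $u\ge0$ such that
$$i_n(g)\in\{0,\ (-1)^u\sigma^nw(g)\}\qquad\text{for all }g\in\pi,\ n\ge1.$$
\end{prop}

By \eqref{eqlef}, Proposition \ref{key} implies Theorem \ref{twisted} for infra-solvmanifolds. We prove it in Section \ref{Skey}. The remaining virtually solvable groups are treated in Section \ref{Ssolv}.

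\subsection{The Orientation Bundle}
Suppose that a real matrix $\gamma$ preserves a splitting $W_u\oplus W_{cs}$. Suppose also that its eigenvalues have modulus $>1$ on $W_u$ and $\le1$ on $W_{cs}$, and that $1$ is not an eigenvalue. Then
\begin{equation}\label{eqsign}
\sgn\det(I-\gamma)=(-1)^{\dim W_u}\sgn\det(\gamma|_{W_u}).
\end{equation}
Indeed, $\det(I-\gamma|_{W_u})=\det(-\gamma|_{W_u})\det(I-\gamma^{-1}|_{W_u})$. Moreover $\det(I-A)>0$ for every real matrix $A$ with spectrum in the closed unit disc minus $\{1\}$.

For a hyperbolic system, the last sign in \eqref{eqsign} is the holonomy of the orientation bundle of an invariant subbundle. Twisting by this line bundle therefore makes all periodic orbits count with the same sign. This is the idea of \cite{bws}, who attribute an earlier use for maps to \cite{bt}. On infra-nilmanifolds, Dekimpe and Dugardein \cite{dd} use the same mechanism through a subgroup of index at most two, defined by the expanding subspace of the linear part of $f$.

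On a solvmanifold there is no such subspace in general. Take $\pi=\Z^2\rtimes_A\Z$ with $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Let $\varphi$ invert the generator of $\Z$ and act on $\Z^2$ by $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The lifts of $f^2$ act on the fibre $\R^2$ with linear parts $-A^k$, $k\in\Z$, whose expanding subspaces depend on the sign of $k$. We will show that all the lifts \emph{with nonzero index} nevertheless share one expanding subspace $W_u$, after semisimplification. Our $\sO$ is the orientation bundle of $\widetilde X\times_\pi W_u$.

\section{Proof of Proposition \ref{key}}\label{Skey}

Throughout this section $\pi$ is torsion-free and virtually polycyclic. It has a normal poly-$\Z$ subgroup of some finite index $e$. The subgroup $\pi_0$ generated by all $e$-th powers is then poly-$\Z$, of finite index, and fully invariant, that is, mapped into itself by every endomorphism. Define
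$$\pi_{i+1}=\ker\big(\pi_i\to H_1(\pi_i;\Q)\big).$$
These subgroups are fully invariant. A nontrivial poly-$\Z$ group has infinite abelianization, so $\pi_r=1$ for some $r$. For $0\le i<r$ put
$$\Lambda_i=\pi_i/\pi_{i+1},\qquad V_i=\Lambda_i\otimes\R,\qquad V=\bigoplus_iV_i.$$
Each $\Lambda_i$ is a lattice in $V_i$. Conjugation defines a representation $\rho=\bigoplus\rho_i$ of $\pi$ on $V$, and $\varphi$ induces a linear map $D=\bigoplus D_i$. They satisfy
\begin{equation}\label{eqint}
D\rho(g)=\rho(\varphi(g))D.
\end{equation}
The endomorphism $\psi(h)=g\varphi^n(h)g^{-1}$ induces $\rho_i(g)D_i^n$ on $V_i$.

Call a smooth map of $V$ \emph{triangular with linear part} $\bigoplus B_i$ if its $i$-th component is $B_ix_i$ plus a function of $x_0,\dots,x_{i-1}$. The next lemma is the Seifert construction \cite{lr}. We include the proof to have the precise form that we need.

\begin{lem}\label{model}
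The group $\pi$ acts freely, properly and cocompactly on $V$, each $g$ acting by a triangular map with linear part $\rho(g)$. The subgroup $\pi_j$ fixes $x_0,\dots,x_{j-1}$ and translates $x_j$ by $\Lambda_j$. There is a triangular map $F$ with linear part $D$ such that $F(gx)=\varphi(g)F(x)$.
\end{lem}

\begin{proof}
Let $Q_i=\pi/\pi_i$ and $Y_i=V_0\times\dots\times V_{i-1}$. We construct by induction a proper cocompact action of $Q_i$ on $Y_i$, and a $\varphi$-equivariant map $F_i$ of $Y_i$. For $i=0$ the group is finite and the space is a point.

Given these for $i$, choose $\kappa\in C_c^\infty(Y_i)$ with $\kappa\geq0$ and $\sum_{q\in Q_i}\kappa(q^{-1}x)=1$. Make $\mathcal A=C^\infty(Y_i,V_i)$ a $Q_i$-module by $(q\cdot a)(x)=\rho_i(q)a(q^{-1}x)$. It embeds in the coinduced module of all maps $\xi:Q_i\to\mathcal A$ by $a\mapsto(q\mapsto q^{-1}\cdot a)$. This embedding has the equivariant left inverse $\xi\mapsto\sum_qq\cdot(\kappa\,\xi(q))$. Hence $H^2(Q_i;\mathcal A)=0$.

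The class of the extension $\Lambda_i\to Q_{i+1}\to Q_i$ therefore vanishes in $H^2(Q_i;\mathcal A)$. This means that there is a crossed homomorphism $b:Q_{i+1}\to\mathcal A$ whose restriction to $\Lambda_i$ is the inclusion into the constant functions. The formula
$$q(x,v)=\big(qx,\ \rho_i(q)v+b(q)(qx)\big)$$
defines an action of $Q_{i+1}$ on $Y_{i+1}$. It is proper and cocompact because $\Lambda_i$ acts by translations in the fibres.

Put $E(x,v)=(F_i(x),D_iv)$ and $E_q=\varphi(q)Eq^{-1}$ for $q\in Q_{i+1}$. The map $E_q$ depends only on the image of $q$ in $Q_i$. By \eqref{eqint}, it has the form $(F_i(x),D_iv+e_q(x))$. Since the action is affine on fibres, the fibrewise convex combination
$$F_{i+1}(x,v)=\sum_{q\in Q_i}\kappa(q^{-1}x)\,E_q(x,v)$$
is $\varphi$-equivariant. This completes the induction. The resulting action of $\pi$ is free because $\pi$ is torsion-free.
\end{proof}

By homotopy type invariance we may now assume that $X=\pi\backslash V$ and that $f$ is induced by $F$. The following lemma is a class-by-class form of the product and averaging formulas of \cite{mccord,dv1}.

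\begin{lem}\label{index}
We have $i_n(g)=\sgn\det(I-\rho(g)D^n)$, with the convention $\sgn0=0$.
\end{lem}

\begin{proof}
The map $G=gF^n$ is triangular with blocks $B_i=\rho_i(g)D_i^n$. If every $I-B_i$ is invertible, we can solve $G(x)=x$ one component at a time and find exactly one solution. The derivative $dG$ is block triangular with diagonal blocks $B_i$, so the index is as stated.

Otherwise let $j$ be the least index for which $I-B_j$ is singular. We may assume $\Fix G\neq\emptyset$. We have $G(hx)=\psi(h)G(x)$, so the subgroup $C=\{h:\psi(h)=h\}$ commutes with $G$. Since the action is free, $p$ identifies $C\backslash\Fix G$ with the fixed point class, which is compact.

For $i<j$ the map $B_i$ fixes no nonzero vector, so $C\cap\pi_i\subset\pi_{i+1}$. Hence $C'=C\cap\pi_j$ has finite index in $C$. The map $G$ descends to $C'\backslash V$, where $K=C'\backslash\Fix G$ is a compact isolated set of fixed points. A neighborhood of $K$ covers a neighborhood of the class with $[C:C']$ sheets. The index of $K$ is therefore $[C:C']\,i_n(g)$, and it suffices to remove $K$ by a small perturbation.

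Choose a nonzero linear form $\xi$ on $V_j$ with $\xi\circ B_j=\xi$, and let $t(x)=\xi(x_j)$. The map induced by $G$ on $Y_j$ has a unique fixed point $x^0$. The function $t\circ G-t$ factors through $Y_j$, and it vanishes at $x^0$ because $\Fix G\ne\emptyset$.

The group $C'$ acts trivially on $Y_j$ and preserves $dt$. A partition of unity thus gives a $C'$-invariant vector field $Z$ which is tangent to the fibres of $V\to Y_j$ and satisfies $dt(Z)=1$. Its flow $\Phi_s$ is defined near $\Fix G$ for small $s$, by compactness of $K$. A fixed point $x$ of $\Phi_s\circ G$ must lie over $x^0$, and then
$$0=t(\Phi_sG(x))-t(x)=s.$$
For small $s$, fixed points of the descended map near $K$ lift to fixed points of $\Phi_s\circ G$. So there are none when $s\ne0$, and $i_n(g)=0$.
\end{proof}

We now construct the common expanding subspace.

\begin{lem}\label{split}
There are a finite-dimensional real vector space $W=W_u\oplus W_{cs}$, a representation $\bar\rho:\pi\to\GL(W)$ and an element $\bar D\in\GL(W)$, both preserving the splitting, such that $\bar\rho(\varphi(g))=\bar D\bar\rho(g)\bar D^{-1}$. Moreover, for all $g\in\pi$ and $n\ge1$, the map $\gamma=\bar\rho(g)\bar D^n$ has the following properties.
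\begin{enumerate}
\item $\det(I-\gamma)=\det(I-\rho(g)D^n)$.
\item If this determinant is nonzero, the eigenvalues of $\gamma$ have modulus $>1$ on $W_u$ and $\le1$ on $W_{cs}$.
\end{enumerate}
\end{lem}

\begin{proof}
\noindent\textbf{Reduction to a virtually abelian group.}
Let $k=\dim V$ and $V^0=\ker D^k$. By \eqref{eqint}, $V^0$ is invariant under $\rho$, and $(\rho(g)D^n)^k$ has the form $\rho(g')D^{nk}$. So $\rho(g)D^n$ is nilpotent on $V^0$. Passing to $V/V^0$ thus leaves the determinants unchanged and makes $D$ invertible.

On the complexification of $V/V^0$, let $T$ be the Zariski closure of $\rho(\pi)$. Its identity component is solvable. By \eqref{eqint} we have $DTD^{-1}\subset T$. Equality holds, since the two groups have the same dimension and the same number of components. Hence the group generated by $\rho(\pi)$ and $D$ is virtually solvable.

Let $W$ be the direct sum of the composition factors of $V/V^0$ as a real module over this group. Let $\bar\rho$ and $\bar D$ be the induced maps, and $H\subset\GL(W)$ the group they generate. Property (1) holds. The identity component of the Zariski closure of $H$ is connected and solvable, and it acts semisimply by Clifford's theorem. By the Lie--Kolchin theorem it is diagonalizable over $\C$. So $H$ has a normal subgroup $H_0$ of finite index $m$ which is simultaneously diagonalizable over $\C$.

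\noindent\textbf{The operator of growth rates.}
For $h\in H_0$, let $\ell(h)$ act as $\log|\lambda|$ on the $\lambda$-eigenspace of $h$. This is a real operator, and $\ell$ is a homomorphism from $H_0$ to the additive group $\mathrm{End}(W)$. The span $\mathfrak a$ of $\ell(H_0)$ consists of commuting operators diagonalizable over $\R$. The group $H$ acts on $\mathfrak a$ by conjugation, denoted $\Ad$, through the finite group $H/H_0$.

For any $\gamma\in H$ set $\ell(\gamma)=\ell(\gamma^m)/m$. This operator commutes with $\gamma$. On its eigenspace with eigenvalue $s$, all eigenvalues of $\gamma$ have modulus $e^s$.

The subgroup $\pi'=\bar\rho^{-1}(H_0)$ is normal of finite index in $\pi$, and $\varphi(\pi')\subset\pi'$. Let $\theta=\ell\circ\bar\rho$ on $\pi'$, and let $\ft\subset\mathfrak a$ be the span of $\theta(\pi')$. It is mapped into itself by $\Ad\bar\rho(g)$ and $\Ad\bar D$, so it is $H$-invariant.

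Let $\gamma=\bar\rho(g)\bar D^n$. We can write $\gamma^m=\bar\rho(g')\bar D^{nm}$, and $g'\in\pi'$ because $\gamma^m$ and $\bar D^{nm}$ lie in $H_0$. Therefore
\begin{equation}\label{eqcoset}
\ell(\gamma)\in n\,\ell(\bar D)+\ft.
\end{equation}
In the same way, the identity $\bar\rho(g)\bar D^m\bar\rho(g)^{-1}=\bar\rho\big(g\varphi^m(g)^{-1}\big)\bar D^m$ shows that $\Ad\bar\rho(g)$ preserves the affine space $\ell(\bar D)+\ft$. So does $\Ad\bar D$. Averaging over $H/H_0$, we obtain an element
$$y\in\ell(\bar D)+\ft\quad\text{which commutes with all of }H.$$
Let $W_u$ be the sum of the eigenspaces of $y$ with positive eigenvalue, and $W_{cs}$ the sum of the others. Both are $H$-invariant.

\noindent\textbf{Proof of (2).}
Suppose that $\det(I-\gamma)\ne0$. It is enough to show that $\ell(\gamma)=ny$. By \eqref{eqcoset}, the difference $\ell(\gamma)-ny$ lies in $\ft$, and it is fixed by $\Ad\gamma$. So it suffices to check that $1$ is not an eigenvalue of $\Ad\gamma$ on $\ft$.

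The endomorphism $\psi(h)=g\varphi^n(h)g^{-1}$ maps $\pi'$ into itself, and $\theta\circ\psi=\Ad\gamma\circ\theta$. Let $\ft_i$ be the span of $\theta(\pi'\cap\pi_i)$. These subspaces form an $\Ad\gamma$-invariant filtration with $\ft_0=\ft$ and $\ft_r=0$. The image of $\pi'\cap\pi_i$ has finite index in $\Lambda_i$. Hence $\theta$ induces a linear surjection $V_i\to\ft_i/\ft_{i+1}$, which intertwines $\rho_i(g)D_i^n$ with $\Ad\gamma$.

Every eigenvalue of $\Ad\gamma$ on $\ft$ is therefore an eigenvalue of $\rho(g)D^n$. By (1), none of them equals $1$.
\end{proof}

To finish the proof of Proposition \ref{key}, set
$$u=\dim W_u,\qquad w(g)=\sgn\det\big(\bar\rho(g)|_{W_u}\big),\qquad\sigma=\sgn\det\big(\bar D|_{W_u}\big).$$
Since $\bar\rho(\varphi(g))$ is conjugate to $\bar\rho(g)$ by $\bar D$, we have $w\circ\varphi=w$. If $i_n(g)\ne0$, then Lemmas \ref{index} and \ref{split} and identity \eqref{eqsign} give $i_n(g)=(-1)^u\sigma^nw(g)$.\qed

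\begin{rem}
The space $\ft$ records the exponential growth of $\pi$ acting on $W$. It vanishes for type (R), and then $W_u$ is the expanding subspace of $\bar D$, as in \cite{dd,fl}. In general $\ell(\bar D)$ changes by an element of $\ft$ when the lift $F$ is changed. The point of the proof is that a lift can only have growth rates different from $ny$ by fixing a direction in $\ft$, and this forces its index to vanish.
\end{rem}

\section{Virtually Solvable Fundamental Groups}\label{Ssolv}

We now drop the assumption that $\pi$ is virtually polycyclic. We first show that an injective endomorphism of any of the remaining groups has no class of nonzero index. We then reduce a general map to the injective case.

\subsection{Constructible Groups}
An \emph{ascending HNN extension} of a group $B$ is a group
$$G=\langle B,t\mid t^{-1}bt=\vartheta(b),\ b\in B\rangle,$$
where $\vartheta$ is an injective endomorphism of $B$. A virtually solvable group $G$ is \emph{constructible} if there is a chain $1=G_0\subset\dots\subset G_s=G$ in which each $G_{i+1}$ either contains $G_i$ with finite index or is an ascending HNN extension of it. We use three known facts about virtually solvable groups.
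\begin{enumerate}
\item[(a)] A group with a finite classifying space is constructible \cite{kropholler}.
\item[(b)] Constructible groups have finite Hirsch length and type $\mathrm{FP}_\infty$, and their quotients are constructible \cite{bb}.
\item[(c)] A torsion-free group of type $\mathrm{FP}_\infty$ has a finite classifying space \cite{kmn}.
\end{enumerate}

\begin{lem}\label{modular}
Let $\pi$ be torsion-free and constructible, but not virtually polycyclic. There is a nonzero homomorphism $\delta:\pi\to\R$ such that $\delta\circ\varphi=\delta$ for every injective endomorphism $\varphi$.
\end{lem}

\begin{proof}
Let $\alpha$ be an endomorphism of a virtually solvable group $G$ of finite Hirsch length. Choose an $\alpha$-invariant subnormal series whose factors are abelian or torsion. For example, start with the subgroup generated by suitable powers and continue with its derived series. Let $\Delta(\alpha)$ be the product of the numbers $|\det(\alpha|_{A\otimes\Q})|$ over the abelian factors $A$.

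By the Schreier refinement theorem, $\Delta(\alpha)$ does not depend on the series. It is multiplicative in invariant extensions. It is also unchanged by restriction to an invariant subgroup of the same Hirsch length, as one sees by intersecting the series with the subgroup.

Let $\delta_G(g)$ be the logarithm of $\Delta$ of the inner automorphism $h\mapsto ghg^{-1}$. This is a homomorphism $G\to\R$. It restricts to $\delta_{G'}$ on a subgroup $G'$ if $G'$ has the same Hirsch length as $G$, or if $G'$ is normal with cyclic quotient. Put $\delta=\delta_\pi$. If $\varphi$ is injective, then $\varphi(\pi)$ has the same Hirsch length as $\pi$, so
$$\delta(\varphi(g))=\delta_{\varphi(\pi)}(\varphi(g))=\delta(g).$$

It remains to show that $\delta\ne0$. In an ascending HNN extension of $B$, the subgroup $B_\infty=\bigcup_kt^kBt^{-k}$ is normal with cyclic quotient and has the same Hirsch length as $B$. It follows that $\delta$ restricts to $\delta_{G_i}$ on each group of a chain constructing $\pi$.

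The first group of the chain which is not virtually polycyclic is an ascending HNN extension of a virtually polycyclic group $B$, with $\vartheta(B)\ne B$. Conjugation by $t^{-1}$ is an automorphism of $B_\infty$ extending $\vartheta$. Hence $\Delta(\vartheta)\neq0$ and $\delta(t^{-1})=\log\Delta(\vartheta)$.

Take the series $B_0\supset B_1\supset\cdots$ of Section \ref{Skey} for $B$. The maps $D_i$ induced by $\vartheta$ on its lattices are injective, so
$$\Delta(\vartheta)=\prod_i|\det D_i|=[B_0:\vartheta(B_0)]=[B:\vartheta(B)]>1.$$
Here the last equality uses $[\vartheta(B):\vartheta(B_0)]=[B:B_0]$.
\end{proof}

\subsection{Vanishing of the Indices}
For a homomorphism $\delta:G\to\R$, the \emph{Novikov ring} $\cN(G,\delta)$ consists of the formal sums $\sum n_gg$, $n_g\in\Z$, which have only finitely many nonzero terms with $\delta(g)\le c$, for each $c\in\R$. Call $\delta$ \emph{acyclic} if $H_\bullet(G;\cN(G,\delta))=0$. If $P$ is a free resolution of $\Z$ over $\Z G$, this is equivalent to the contractibility of $\cN(G,\delta)\otimes_{\Z G}P$. In that case $H_\bullet(G;L)=0$ for every right $\cN(G,\delta)$-module $L$.

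The next lemma is of a kind familiar from the theory of the invariants of Bieri and Renz \cite{br}.

\begin{lem}\label{novikov}
If $G$ is constructible and $\delta:G\to\R$ is nonzero, then $\delta$ or $-\delta$ is acyclic.
\end{lem}

\begin{proof}
We use induction along a chain constructing $G$. There is nothing to prove for the trivial group. If $B\subset G$ has finite index, then $\delta|_B\ne0$ and $\cN(G,\delta)=\cN(B,\delta)\otimes_{\Z B}\Z G$. So the claim passes from $B$ to $G$ by Shapiro's lemma.

Let $G$ be an ascending HNN extension of $B$, and write $\cN=\cN(G,\delta)$. The Mayer--Vietoris sequence is
$$\cdots\longrightarrow H_j(B;\cN)\xrightarrow{\ 1-\tau\ }H_j(B;\cN)\longrightarrow H_j(G;\cN)\longrightarrow\cdots.$$
Here $\tau$ is induced by $a\otimes x\mapsto at\otimes\vartheta_\#(x)$ on $\cN\otimes_{\Z B}P$. The resolution $P$ is free and finitely generated in each degree over $\Z B$, and $\vartheta_\#$ is a chain map of $P$ over $\vartheta$.

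If $\delta|_B\ne0$, choose the sign of $\delta$ so that $\delta|_B$ is acyclic. Then $H_\bullet(B;\cN)=0$. If $\delta|_B=0$, choose the sign so that $\delta(t)>0$. Then $\tau$ raises the value of $\delta$ on every term by $\delta(t)$, so $\sum_k\tau^k$ converges and inverts $1-\tau$ on chains. In both cases $H_\bullet(G;\cN)=0$.
\end{proof}

\begin{prop}\label{vanish}
Let $X$ be as in Theorem \ref{main}. If $\pi$ is not virtually polycyclic and $\varphi$ is injective, then $i_n(g)=0$ for all $g$ and $n$.
\end{prop}

\begin{proof}
By (a) and Lemmas \ref{modular} and \ref{novikov}, there is an acyclic $\delta:\pi\to\R$ with $\delta\circ\varphi=\delta$. Then $\varphi$ extends to a ring endomorphism of $\cN=\cN(\pi,\delta)$.

We may take $f$ cellular. The map $F^n$ induces a $\varphi^n$-semilinear chain map $S$ of the finite free $\Z\pi$-complex $C_\bullet(\widetilde X)$. Write $\langle g\rangle$ for the class of $g$ under the relation $\varphi^n(h)g\sim gh$, and extend this notation additively. The Reidemeister--Wecken trace formula \cite{husseini} states that
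\begin{equation}\label{eqtrace}
\sum_j(-1)^j\langle\tr S_j\rangle=\sum_{[g]}i_n(g)\,\langle g^{-1}\rangle.
\end{equation}

The function $\delta$ is constant on each class. Hence $\langle\cdot\rangle$ extends to $\cN$, with values in formal sums of classes, and it still satisfies $\langle\varphi^n(a)b\rangle=\langle ba\rangle$. The left side of \eqref{eqtrace} can thus be computed on $\cN\otimes_{\Z\pi}C_\bullet(\widetilde X)$.

This complex has a contraction $\eta$, because $X$ is aspherical and $\delta$ is acyclic. So $S=\partial(S\eta)+(S\eta)\partial$ with $S\eta$ semilinear. The traces of the two terms cancel in the alternating sum, and \eqref{eqtrace} vanishes. Distinct classes $[g]$ give distinct classes $\langle g^{-1}\rangle$, so every index is zero.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorems \ref{main} and \ref{twisted}]
Suppose first that $\varphi$ is injective. If $\pi$ is virtually polycyclic, we apply Proposition \ref{key} and \eqref{eqlef}. Otherwise Proposition \ref{vanish} gives $N(f^n)=L(f^n)=0$, and the trivial twist works.

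In general, the group $\varphi(\pi)$ is both a subgroup and a quotient of $\pi$. By (a), (b) and (c) it is the fundamental group of a compact aspherical polyhedron $X_1$. Let $a:X\to X_1$ induce $\varphi:\pi\to\varphi(\pi)$, and let $b:X_1\to X$ induce the inclusion. After a homotopy we have $f=b\circ a$. Put $f_1=a\circ b$. Commutativity gives $N(f^n)=N(f_1^n)$ for all $n$.

Suppose that $\sO_1$ comes from a twist for $f_1$. Since $a\circ f=f_1\circ a$, the bundle $\sO=a^*\sO_1$ inherits a lift of $f$. The maps $f^*$ and $f_1^*$ on twisted cohomology are the two compositions of $a^*$ and $b^*$. Hence $L(f^n;\sO)=L(f_1^n;\sO_1)$, and it is enough to treat $f_1$.

Repeating this step replaces $\pi$ by $\varphi^k(\pi)$. The Hirsch lengths of these groups are eventually constant. For large $k$, the kernel of $\varphi$ on $\varphi^k(\pi)$ is therefore torsion-free of Hirsch length zero, and so trivial. This reduces the identity $N(f^n)=(-1)^uL(f^n;\sO)$ to the injective case.

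Finally, \eqref{eqzeta} follows from $\exp\left(\sum_n\tr(A^n)z^n/n\right)=\det(I-zA)^{-1}$, and it implies Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fe}]
By transfer, $H^\bullet(X;\sO)$ embeds in the real cohomology of $\pi_0\cap\ker w$. This group is poly-$\Z$ of Hirsch length $d$. By the Wang sequence, each extension by $\Z$ at most doubles the sum of the Betti numbers. So $\dim H^\bullet(X;\sO)\le2^d$, and the first claim follows from \eqref{eqzeta}.

Now let $X$ be orientable and $q\ne0$. The bundle $\sO\otimes\sO$ is trivial, and the lift of $f$ acts trivially on it. Poincar\'e duality thus gives a perfect pairing between $H^j(X;\sO)$ and $H^{d-j}(X;\sO)$, which $f^*$ multiplies by $q$. The eigenvalues $\lambda$ of $f^*$ in degree $j$ are therefore nonzero, and those in degree $d-j$ are the numbers $q/\lambda$.

Write $P_j(z)=\det(I-zf^*|_{H^j(X;\sO)})$ and $b_j=\dim H^j(X;\sO)$. We obtain
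$$P_{d-j}\left(\frac1{qz}\right)=\prod_\lambda\left(1-\frac1{\lambda z}\right)=c_jz^{-b_j}P_j(z),\qquad c_j\ne0.$$
By Lemma \ref{model}, a finite cover of $X$ is homotopy equivalent to a bundle over a torus of positive dimension. So $\sum_j(-1)^jb_j=\chi(X)=0$. The powers of $z$ cancel in \eqref{eqzeta}, which gives the functional equation.
\end{proof}

\end{document}
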